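\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Absolutely continuous spectrum and interval exchanges]{Absolutely continuous spectrum over a weakly mixing interval exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika, Damanik and Kr\"uger proved that a Schr\"odinger operator over a weakly mixing interval exchange has no absolutely continuous spectrum if the sampling function is Lipschitz and non-constant. They asked whether continuity suffices. It does not: we construct a uniquely ergodic, weakly mixing exchange of nine intervals and a non-constant continuous sampling function that give an interval of purely absolutely continuous spectrum. We also prove that continuity does suffice for almost every interval exchange that is not a rotation.
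\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
We study the operators on $\ell_2(\Z)$ given by
\[
(H_xu)(n)=u(n+1)+u(n-1)+f(T^nx)u(n),
\]
where $f:[0,1]\to\R$ is continuous and $T$ is an interval exchange. Thus $T$ cuts $[0,1)$ into finitely many half open intervals and rearranges them by translations. We say that $T$ satisfies the \emph{Keane condition} if the orbits of the interior division points are infinite and disjoint. For an irreducible permutation, this holds for almost all lengths and implies that $T$ is minimal.

By the work of Kotani \cite{Ko} and Remling \cite{Re}, a potential with absolutely continuous spectrum can be predicted from its past. Discontinuities obstruct such predictions. Damanik and Killip \cite{DK} exploited this for discontinuous $f$, and Chaika, Damanik and Kr\"uger \cite{CDK} did so for discontinuous $T$. Assuming the Keane condition, the latter authors showed that $\sigma_{ac}(H_x)=\emptyset$ for non-constant $f$ in two cases:
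\begin{enumerate}
\item $T$ is weakly mixing and $f$ is Lipschitz \cite[Theorem 1.1]{CDK};
\item the permutation is of a special kind, known as type W, and $f$ is continuous \cite[Theorem 5.4]{CDK}.
\end{enumerate}
They posed the question whether (1) holds for all continuous $f$. Almost every interval exchange that is not a rotation is weakly mixing \cite{AF}, but many permutations are not of type W, for example the reversal of four intervals. As far as we know, the question has remained open for these even for typical lengths.

\subsection{The main theorems}
The answer to the question is no.

\begin{Theorem}\label{Tmain}
There are a uniquely ergodic, weakly mixing exchange $T$ of nine intervals satisfying the Keane condition, a non-constant $f\in C[0,1]$, and numbers $a<b$ such that for every $x\in[0,1)$, the spectrum of $H_x$ contains $(a,b)$ and is purely absolutely continuous there.
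\end{Theorem}

These potentials are not almost periodic, so they are also counterexamples to the Kotani--Last conjecture, which was disproved by Avila \cite{Av}; see also \cite{VY}. In those papers the dynamics is built to suit the potential. Here it has to come from a finite-dimensional family.

Examples of this kind are exceptional.

\begin{Theorem}\label{Tae}
Fix an irreducible permutation that is not a rotation. Then for Lebesgue almost every choice of the lengths, $\sigma_{ac}(H_x)=\emptyset$ for all non-constant $f\in C[0,1]$ and all $x$.
\end{Theorem}

Both theorems turn on the following necessary condition. We include its short proof.

\begin{Proposition}[{\cite[Theorem 5.2]{CDK}}]\label{Pcont}
Let $T$ satisfy the Keane condition, and suppose that $\sigma_{ac}(H_x)\ne\emptyset$ for some $x$. Then $f\circ T^n$ is continuous on $[0,1)$ for all $n\ge0$.
\end{Proposition}

\begin{proof}
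One of the two half line restrictions of $H_x$ has absolutely continuous spectrum. By \cite{Re}, all limit points of the shifts of this half line potential are reflectionless on a common set of positive measure, and two such limit points coincide if they agree on a half line. By minimality, the sequences $V_\pm(k)=\lim_{y'\to y\pm}f(T^ky')$ are such limit points for every $y\in(0,1)$. If $T^n$ is discontinuous at $y$, then all $T^k$ with $k\le0$ are continuous at $y$, by the Keane condition. Hence $V_+=V_-$.
\end{proof}

\subsection{The two ingredients of the example}
So we need a function that does not see the discontinuities of any power of $T$. A continuous eigenfunction would do, but weak mixing forbids these. Approximate eigenfunctions turn out to be available. Write $\T=\R/\Z$, and let $\|t\|$ be the distance from a real number $t$ to $\Z$.

\begin{Theorem}\label{Tdyn}
Let $\beta\in\T$ and $\delta>0$. There are a uniquely ergodic, weakly mixing exchange $T$ of nine intervals satisfying the Keane condition and a map $\theta:[0,1)\to\T$ such that $\theta\circ T^n$ extends continuously to $[0,1]$ for every $n\in\Z$ and
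\[
\|\theta(Tx)-\theta(x)-\beta\|\le\delta\quad\text{for all }x .
\]
\end{Theorem}

An approximate eigenfunction is also all that the spectral theory requires.

\begin{Theorem}\label{Tband}
There are $\delta>0$ and $a<b$ with the following property. Let $S$ be a homeomorphism of a compact metric space $Y$, and let $\theta:Y\to\T$ be continuous with
\begin{equation}\label{slow}
\|\theta(Sy)-\theta(y)-1/3\|\le\delta\quad\text{for all }y .
\end{equation}
Then there is a non-constant continuous $V:Y\to\R$ such that all solutions of
\[
u(n+1)+u(n-1)+V(S^ny)u(n)=Eu(n)
\]
are bounded, for all $y\in Y$ and $E\in(a,b)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Apply Theorem \ref{Tdyn} with $\beta=1/3$ and the $\delta$ of Theorem \ref{Tband}. The map $p(x)=(\theta(T^nx))_{n\in\Z}$ extends to a continuous map $[0,1]\to\T^\Z$. Its image $Y$ is compact and invariant under the shift $S$, and $p\circ T=S\circ p$. The zeroth coordinate satisfies \eqref{slow}. Take $V$ from Theorem \ref{Tband} and put $f=V\circ p$. For $E\in(a,b)$ all solutions are bounded, so none is subordinate at either end. The claim follows from subordinacy theory \cite[Chapter 3]{Te}.
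\end{proof}

\subsection{Organization of this paper}
Sect.~2 describes two loops of Rauzy induction for exchanges with flips. One of them is of Pisot type and creates eigenfunctions. It is modeled on the examples in \cite{Arn,AR}, which are known to be squares of exchanges with flips \cite{HP}. The other loop destroys eigenvalues, but it changes the phase of an eigenfunction only gradually. In Sect.~3 we alternate the two loops, in the manner of Anosov and Katok \cite{AK}, and obtain Theorem \ref{Tdyn}.

Theorem \ref{Tband} is proved in Sect.~4. Slowly deformed periodic potentials are also the building blocks in \cite{Av}; we correct them so that one entire band survives. Sect.~5 derives Theorem \ref{Tae} from a rigidity estimate and a theorem of Avila, Forni and Safaee \cite{AFS}. Sects.~4 and 5 can be read independently of the rest.

\section{Two loops of Rauzy induction}

\subsection{Induction with flips}
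We recall the procedure from \cite{No}. An exchange with flips on $(0,\ell)$ is given by lengths $\lambda_1,\dots,\lambda_5>0$ and a symbol such as
\[
\pi=(\bar1\,2\,\bar3\,4\,5\mid5\,1\,2\,3\,4).
\]
The first row lists the open intervals in their original order, and the second row lists their images. The map is an isometry on each interval, and it reverses orientation exactly on those that carry a bar. We leave it undefined at the four division points.

In one step of the induction, the last letters of the two rows are compared. The longer one is the \emph{winner} $w$, and the other is the \emph{loser} $l$. We pass to the first return map to $(0,\ell-\lambda_l)$. This replaces $\lambda_w$ by $\lambda_w-\lambda_l$. The loser is removed from the end of its row and reinserted in that row next to the winner. If the winner has no bar, the loser goes to its right. If the winner has a bar, the loser goes to its left, and the bar of the loser is toggled.

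The itinerary of the new interval $l$ up to its return is $lw$ if the winner is last in the first row, and $wl$ otherwise. The other intervals return after one step. So the return time of the winner is added to that of the loser.

The following path $\phi$ starts at $\pi$.
\[
\begin{array}{c|l|c}
\text{winner}&\text{successive losers}&\text{result}\\ \hline
5&4,3&(\bar1\,2\,\bar3\,4\,5\mid5\,3\,4\,1\,2)\\
2&5,4&(\bar1\,2\,4\,5\,\bar3\mid5\,3\,4\,1\,2)\\
3&2&(\bar1\,\bar2\,4\,5\,\bar3\mid5\,2\,3\,4\,1)\\
1&3&(3\,\bar1\,\bar2\,4\,5\mid5\,2\,3\,4\,1)\\
5&1,4&(3\,\bar1\,\bar2\,4\,5\mid5\,4\,1\,2\,3)\\
3&5,4,2&(3\,\bar2\,4\,5\,\bar1\mid5\,4\,1\,2\,3)\\
1&3&(\bar3\,\bar2\,4\,5\,\bar1\mid5\,4\,3\,1\,2)\\
2&1&(\bar3\,1\,\bar2\,4\,5\mid5\,4\,3\,1\,2)\\
5&2,1,3&(\bar3\,1\,\bar2\,4\,5\mid5\,3\,1\,2\,4)
\end{array}
\]
After renaming $3,1,2$ as $1,2,3$, we are back at $\pi$. The itineraries of the new intervals are
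\begin{equation}\label{phi}
\begin{gathered}
\phi(1)=13512513525,\quad \phi(2)=13523512513525,\\
\phi(3)=13523513525,\quad\phi(4)=13524525,\quad\phi(5)=13525 .
\end{gathered}
\end{equation}

For $K,L\ge1$, there is a second loop $\tau_{K,L}$ at $\pi$. First, $4$ beats $5$, and this is done $L$ times. Then $5$ beats $4,3$. Then $2$ beats $5,4,3$, and this is done $K$ times. Finally, $5$ beats $2,1$. With $W=2^K4^L5$, the itineraries are
\begin{equation}\label{tau}
1\mapsto1W,\quad2\mapsto2W,\quad3\mapsto2^K3\,4^L5,\quad4\mapsto2^K4^{L+1}5,\quad5\mapsto W .
\end{equation}
Each of these is the word $W$ with at most one letter inserted.

\subsection{The maps $R$ and $T$}
We start from the symbol $(\bar1\,\bar5\,\bar3\,\bar4\,\bar2\mid3\,4\,1\,2\,5)$, in which all intervals are flipped. Let $5$ beat $2,4$, and then let $3$ beat $5$. This gives the second line of the table, and we follow the table to $\pi$. We call this stage \emph{level} $0$. The return times are now $(9,12,9,6,4)$. We continue with the loops
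\begin{equation}\label{path}
\phi^{m_1},\ \tau_{L_1,1},\ \tau_{K_1,K_1},\ \phi^{m_2},\ \tau_{L_2,1},\ \tau_{K_2,K_2},\ \dots
\end{equation}
where $m_j,K_j\ge2$ and $L_j\ge1$ will be chosen later. Each loop raises the level by one. The run $\phi^{m_j}$ leads from level $a_j$ to level $b_j$, and we put $c_j=b_j+1$. So $a_1=0$ and $a_{j+1}=b_j+2$.

Every path \eqref{path} is realized by a map $R$ of $(0,1)$. Indeed, the closed simplices of length vectors compatible with its initial pieces are nested, so they have a common point. This gives non-zero, non-negative length vectors at all steps. Every word in \eqref{tau} contains $4$, and $\phi(4)$ contains every letter. So the lengths are positive at the levels $b_j-1$, and therefore at all steps. This means that each designated winner really is the longer interval.

Let $J_n=(0,\ell_n)$ be the domain at level $n$, let $I_i^n$ be its five subintervals, and let $h_i^n$ be their return times under $R$, which we call the \emph{heights}. The \emph{floors} $R^rI_i^n$, $0\le r<h_i^n$, are intervals that partition $(0,1)$ up to a finite set. Those with a given $i$ form the $i$th \emph{tower}. We put $r_n=r$ on $R^rI_i^n$. Thus $r_n$ is the time since the last visit to $J_n$. The heights tend to infinity, so $\ell_n\to0$.

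\begin{Lemma}\label{Lkeane}
Every point of $(0,1)$ has a forward or a backward $R$-orbit that is defined for all times, and no orbit is periodic. The right continuous version $T$ of $R^2$ is an exchange of nine intervals that satisfies the Keane condition.
\end{Lemma}

\begin{proof}
A step of the induction either keeps the four division points, or it replaces one of them by its preimage under the current return map. So the backward $R$-orbit of each division point $d$ of $R$ enters every $J_n$. It is therefore defined for all times. A point whose forward orbit stops lies on one of these backward orbits, and this proves the first claim.

Outside a countable set, all points visit $J_n$ with bounded gaps. By continuity, an orbit that is defined for all positive or all negative times visits $(0,\ell_n]$ infinitely often, for every $n$. So it cannot be periodic.

Since $R$ reverses orientation everywhere, $R^2$ is a translation on each of the nine intervals cut out by the points $d$ and $R^{-1}d$. The backward orbits of these points never meet a division point of $R^{-2}$. This is an equivalent form of the Keane condition.
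\end{proof}

\subsection{The heights}
At every level, the heights have the form
\[
h^n=(x,\,y,\,x,\,2x-y,\,z).
\]
This holds at level $0$, and both loops preserve it. Indeed, by \eqref{phi}, the loop $\phi$ gives the heights
\begin{equation}\label{hphi}
(5x+2y+4z,\ 6x+3y+5z,\ 5x+2y+4z,\ 4x+y+3z,\ 2x+y+2z),
\end{equation}
while $\tau_{K,L}$ gives
\begin{equation}\label{htau}
(h_1+q,\ h_2+q,\ h_3+q,\ h_4+q,\ q),\qquad q=Kh_2+Lh_4+h_5 .
\end{equation}
These formulae also show that
\begin{equation}\label{bal}
\max_i h_i^n\le3\min_i h_i^n\qquad(n\ge0).
\end{equation}
The induction preserves the greatest common divisor of the five heights, so $\gcd(x,y,z)=1$. Also, $h_1^n$ is odd, because $R^{h_1^n}$ reverses the orientation of $I_1^n$.

For $q\in\Z$, define
\[
[q]_n=\min\Bigl\{\sum|z_i| : q=\sum z_ih_i^n,\ z_i\in\Z\Bigr\} .
\]
The next three lemmas estimate differences of values of $r_n$ in this norm.

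\begin{Lemma}\label{Ljump}
For all $x\in(0,1)$, we have $[r_n(x+)-r_n(x-)]_n\le4$.
\end{Lemma}

\begin{proof}
Suppose that the forward orbit of $x$ is defined for all times. It meets the point $\ell_n$ at most once, so there is a least $k\ge0$ with $R^kx\in J_n$. A point $x'$ close to $x$ visits $J_n$ at time $k$, and at most once at the times $0,\dots,k-1$. Hence $r_n(x')+k$ is a sum of at most two heights. Otherwise the backward orbit is defined for all times, and we take the least $k\ge0$ with $R^{-k}x\in J_n$. Then $k-r_n(x')$ is zero or a height.
\end{proof}

A floor of level $N$ can be viewed as a pair $(i,r)$. The values of $r_n$, $n\le N$, on it depend only on the path up to level $N$. So we may speak of floors before the rest of the path has been chosen.

\begin{Lemma}\label{Ltau}
Suppose that $\tau_{K,L}$ leads from level $n$ to level $n+1$. Then for any two floors $D,D'$ of level $n+1$,
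\[
[r_n(D)-r_n(D')]_n\le4\,[r_{n+1}(D)-r_{n+1}(D')]_{n+1}+8 .
\]
\end{Lemma}

The point is that the constants do not depend on $K$ and $L$.

\begin{proof}
Write $|P|$ for the sum of the level $n$ heights over the letters of a word $P$, and let $N=[r_{n+1}(D)-r_{n+1}(D')]_{n+1}$. By \eqref{htau},
\[
r_{n+1}(D)-r_{n+1}(D')=l|W|+e,\qquad l\in\Z,\quad[e]_n\le N .
\]
By \eqref{tau}, we have $r_{n+1}(D)=|P|+\iota+r_n(D)$, where $P$ is a prefix of $W$ and $\iota$ is zero or a height of level $n$. The same holds for $D'$, so
\[
|P|-|P'|-l|W|=e-\iota+\iota'-(r_n(D)-r_n(D')) .
\]
The left-hand side equals $\pm|Q|$ for a subword $Q$ of the periodic word $\cdots WWW\cdots$. The right-hand side has modulus at most $(N+2)\max_i h_i^n$. By \eqref{bal}, $Q$ has at most $3(N+2)$ letters. Now solve for $r_n(D)-r_n(D')$.
\end{proof}

Let $\eta_n$ be the column $(x,y,z)^t$ at level $n$. By \eqref{hphi}, the loop $\phi$ multiplies it by
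\[
B=\begin{pmatrix}5&2&4\\6&3&5\\2&1&2\end{pmatrix}.
\]
The characteristic polynomial $t^3-10t^2+6t-1$ has no rational root, and by Rouch\'e's theorem two of its roots lie in the open unit disk. Let $\alpha_n\in\R^3$ be the positive left eigenvector of $B$ with $\alpha_n\eta_n=1$. At least one of its entries is irrational.

\begin{Lemma}\label{Lphi}
Suppose that $\phi$ is repeated indefinitely from level $n$ on.

(a) For every $i$, we have $h_i^{n+m}\alpha_n\to0$ in $\T^3$ as $m\to\infty$.

(b) For a floor $D$ of level $n+m$, put $\xi(D)=r_{n+m}(D)\alpha_n\in\T^3$. If $D,D'$ are floors of any levels $\ge n$ and $\operatorname{dist}(\xi(D),\xi(D'))<1/|\eta_n|$, then
\[
[r_n(D)-r_n(D')]_n\le C_1,
\]
where $C_1$ is an absolute constant.
\end{Lemma}

\begin{proof}
We use the standard prefix estimate for Pisot substitutions \cite{Ra}. Drop the index $n$ from $\alpha_n,\eta_n$. Define row vectors
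\[
\kappa(1)=\kappa(3)=(1,0,0),\quad\kappa(2)=(0,1,0),\quad\kappa(4)=(2,-1,0),\quad\kappa(5)=(0,0,1),
\]
and extend $\kappa$ additively to words. Then $h_i^n=\kappa(i)\eta$ and $\kappa(\phi(P))=\kappa(P)B$.

The vector $\alpha$ has a fixed, strictly positive direction and $\eta$ is positive. So $|\alpha||\eta|$ is bounded by an absolute constant, and so is the norm of the projection $\Pi p=p-(p\eta)\alpha$. Since $\Pi\alpha=0$,
\begin{equation}\label{pisot}
|\Pi(pB^m)|\le C\vartheta^m|p|
\end{equation}
with absolute constants $C$ and $\vartheta<1$. For $p=\kappa(i)$, this gives (a).

For a floor $D$ of level $n+m$, write $r=r_{n+m}(D)$. Then $r=p\eta+r_n(D)$, where $p=\kappa(P)$ and $P$ is a proper prefix of some $\phi^m(i)$. Such a prefix has the form $\phi^{m-1}(P_{m-1})\cdots\phi(P_1)P_0$, where each $P_k$ has fewer than $14$ letters. By \eqref{pisot},
\[
|r\alpha-p|\le|\Pi p|+r_n(D)|\alpha|\le C_0
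\]
with an absolute constant $C_0$. Define $r',p'$ from $D'$ in the same way.

By assumption, $|(r-r')\alpha-k|<1/|\eta|$ for some $k\in\Z^3$. Multiplying by $\eta$, we see that the integers $r-r'$ and $k\eta$ are equal. Therefore $r_n(D)-r_n(D')=(k-p+p')\eta$, and $|k-p+p'|\le2C_0+1$. The entries of $\eta$ are heights, so (b) follows.
\end{proof}

\section{Proof of Theorem \ref{Tdyn}}

\subsection{Choice of the parameters}
Fix $\epsilon_j>0$ with small sum. We choose the path \eqref{path} inductively, together with continuous functions $g_j:\T^3\to\C$. Write
\[
G_j(r)=g_j(r\alpha_{a_j})\quad(r\in\Z),\qquad F_j=G_j\circ r_{b_j} .
\]
So $F_j$ is constant on the floors of level $b_j$. For $g_1$, we take a character. Then $G_1(r)=e^{2\pi i\gamma r}$, and since $\alpha_0$ has an irrational entry, we can arrange that $\|2\gamma-\beta\|<\delta/2$.

Suppose that $g_j$ and the path up to level $a_j$ have been chosen.

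\emph{Choice of $m_j$.} By Lemma \ref{Lphi}(a) and the uniform continuity of $g_j$, we can take $m_j\ge2$ so large that shifting $G_j$ by a height of level $b_j$ changes it by at most $\epsilon_j$. Then
\begin{equation}\label{lip}
|G_j(r)-G_j(r')|\le\epsilon_j\,[r-r']_{b_j}\qquad(r,r'\in\Z).
\end{equation}

\emph{Choice of $L_j$ and $K_j$.} Let $h=h^{b_j}$. By \eqref{hphi}, $h_2\ne h_4$, and $\gcd(h_2,h_4,h_5)=\gcd(2x,y,z)$ divides $2$. By \eqref{htau},
\[
\gcd(h_2^{c_j},h_4^{c_j})=\gcd\bigl(h_2-h_4,\ (L_j+2)h_2+h_5\bigr).
\]
After dividing by $\gcd(h_2,h_4,h_5)$, each prime factor of the first argument divides the second for at most one residue class of $L_j$. By the Chinese remainder theorem, we can choose $L_j\ge1$ so that
\begin{equation}\label{gcd}
\gcd(h_2^{c_j},h_4^{c_j})\ \text{divides}\ 2 .
\end{equation}
We then put $K_j=j\max_i h_i^{c_j}$.

\emph{Choice of $g_{j+1}$.} Imagine that $\phi$ is repeated indefinitely from level $n=a_{j+1}$ on, and consider all floors $D$ of levels $\ge n$. If $\operatorname{dist}(\xi(D),\xi(D'))<1/|\eta_n|$, then Lemma \ref{Lphi}(b), two applications of Lemma \ref{Ltau}, and \eqref{lip} give
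\[
|F_j(D)-F_j(D')|\le C_2\epsilon_j,\qquad C_2=16C_1+40 .
\]
Take a finite continuous partition of unity $\{\chi_k\}$ on $\T^3$ whose supports have diameter less than $1/|\eta_n|$. For each $k$, pick a floor $D_k$ with $\xi(D_k)$ in the support of $\chi_k$, and discard $k$ if there is none. Put $g_{j+1}=\sum_kF_j(D_k)\chi_k$. Then $|g_{j+1}(\xi(D))-F_j(D)|\le C_2\epsilon_j$ for all $D$. So, whatever value of $m_{j+1}$ is chosen next,
\begin{equation}\label{cauchy}
\sup|F_{j+1}-F_j|\le C_2\epsilon_j .
\end{equation}

This completes the induction. Let $R$ realize the resulting path, and let $T$ be as in Lemma \ref{Lkeane}.

\subsection{The function $\theta$}
By \eqref{cauchy}, the step functions $F_j$ converge uniformly, outside a countable set, to a function $F$. Fix $k\in\Z$. In one step of $R$, the function $r_n$ increases by $1$ or by $1$ minus a height. So by \eqref{lip},
\begin{equation}\label{shift}
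|F_j\circ R^k-G_j(r_{b_j}+k)|\le|k|\epsilon_j .
\end{equation}
Thus $F\circ R^k$ is the uniform limit of the step functions $G_j(r_{b_j}+k)$. By Lemma \ref{Ljump} and \eqref{lip}, their jumps are at most $4\epsilon_j$. It follows that $F\circ R^k$ agrees outside a countable set with a continuous function on $[0,1]$.

We replace $F$ by its continuous version. Since $T^n$ is right continuous, every $F\circ T^n$ then extends continuously to $[0,1]$. If $\sum\epsilon_j$ is small, then $F$ is uniformly close to the unimodular function $F_1$. By \eqref{shift}, $F\circ T$ is then uniformly close to $e^{4\pi i\gamma}F$. So $e^{2\pi i\theta}=F/|F|$ defines a map $\theta$ with the required properties.

\subsection{Unique ergodicity and weak mixing}
Let $\mu$ be a non-atomic $R$-invariant probability measure. Consider the level $n=c_j$, and write $K=K_j$, $h=h^n$ and $s=\mu(J_{n+1})$. By \eqref{tau},
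\begin{equation}\label{mass}
Ks\le\mu(I_i^n)\le(K+1)s\quad(i=2,4),\qquad\mu(I_i^n)\le s\quad(i=1,3,5).
\end{equation}
By \eqref{bal}, the towers $i=2,4$ therefore have measures $h_i/(h_2+h_4)+O(1/K)$, and the others have measure $O(1/K)$. All floors of one tower have the same measure, and their diameters tend to zero with $j$. So there is only one such $\mu$, namely Lebesgue measure. In particular, $R$ is ergodic.

Now let $u\circ R=e^{2\pi it}u$ with $u$ measurable and $|u|=1$. We show that $t\in\Z$ by a variant of Veech's argument \cite{Ve}. Let $\rho_n$ be the $L_1$ distance from $u$ to the function obtained by averaging $u$ over the floors of level $n$. Then $\rho_n\to0$.

Suppose that the tower over $I=I_i^n$ has measure at least $c$. All its floors contribute equally to $\rho_n$, so $\int_I|u-u_I|\le\rho_n|I|/c$, where $u_I$ is the mean over $I$. Suppose also that $R^q$ maps a subset of $I$ of measure at least $c|I|$ into $I$. Integrating $|u\circ R^q-u|$ over this subset gives
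\begin{equation}\label{veech}
|e^{2\pi itq}-1|\le2\rho_n/c^2 .
\end{equation}

First take $n=c_j$ and $i=2$ or $4$. Every word in \eqref{tau} contains $i^K$. So for $l\le K/2$, the map $R^{lh_i}$ sends a subset of $I_i^n$ of measure at least $Ks/2$ into $I_i^n$. By \eqref{mass}, we can apply \eqref{veech} with an absolute constant $c$. For large $j$, we get $\|lth_i\|<1/6$ for all $l\le K/2$, and hence $\|th_i\|\le1/K$. By \eqref{gcd}, we have $2=kh_2+k'h_4$ with integers satisfying $|k|+|k'|\le4\max_i h_i$. Thus $\|2t\|\le4/j$ for all large $j$, and $2t\in\Z$.

Next take $n=a_j$ and $i=1$. The following two loops are both $\phi$, and every word in \eqref{phi} begins with $1$ and has at most $14$ letters. Hence
\[
J_{n+1}\subset I_1^n,\qquad|I_1^n|\ge\ell_n/14,\qquad|I_1^{n+1}|\ge\ell_n/14^2 .
\]
By \eqref{bal}, we can apply \eqref{veech} with an absolute constant $c$ and $q=h_1^{n+1}$. This number is odd, so $t\in\Z$.

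Thus $R$ is weakly mixing, and so is $T=R^2$. Finally, let $\mu$ be a $T$-invariant probability measure. It has no atoms, so $(\mu+R_*\mu)/2$ is Lebesgue measure. Hence $\mu$ is absolutely continuous, and by the ergodicity of $T$ it is Lebesgue measure. \qed

\section{Proof of Theorem \ref{Tband}}

\subsection{A loop of periodic potentials with a common band}
The potential $2\lambda\cos2\pi(t+n/3)$ has period $3$ and discriminant
\[
E^3-3(1+\lambda^2)E-2\lambda^3\cos6\pi t .
\]
For small $\lambda>0$, this takes the value $2$ at a simple root $E_+=2+O(\lambda^2)$. With $E=1+\lambda s$, it takes the value $-2$ when
\[
s^2(3+\lambda s)-3(1+\lambda s)-2\lambda\cos6\pi t=0 .
\]
At $\lambda=0$, this equation has the simple roots $s=\pm1$. So the top band $[E_-,E_+]$ is separated from the others, its edges are smooth in $(\lambda,t)$ up to $\lambda=0$, and its length is $1-\lambda+O(\lambda^2)$.

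Fix a small $\epsilon>0$. By the implicit function theorem, there is a smooth function $\lambda(t)>0$ of period $1/3$ for which this length equals $1-\epsilon$. Put
\[
v(t)=2\lambda(t)\cos2\pi t+2-E_+(\lambda(t),t),\qquad a=1+\epsilon,\quad b=2 .
\]
Then every potential $v(t+n/3)$ is non-constant and has the top band $[a,b]$. Define
\[
A(t)=\begin{pmatrix}E-v(t)&-1\\1&0\end{pmatrix},\quad M(t)=A(t+\tfrac23)A(t+\tfrac13)A(t),\quad\Delta=\tr M ,
\]
where the dependence on $E$ is suppressed. The function $\Delta$ maps $[a,b]$ onto $[-2,2]$, with $\partial_E\Delta>0$ on this closed interval. Put
\[
\varphi=\frac{\Delta^2-4}{4(E-a)(E-b)},\qquad\Gamma=\varphi^{-1/2}\bigl(M-\tfrac12\Delta I\bigr).
\]
Here $\varphi>0$ on $[a,b]$. We have
\begin{equation}\label{Gamma}
\tr\Gamma=0,\qquad\det\Gamma=(E-a)(b-E),\qquad\Gamma(t+\tfrac13)=A(t)\Gamma(t)A(t)^{-1}.
\end{equation}
The zeros of $\det\Gamma$ are simple, so $\Gamma\ne0$ on $[a,b]$.

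Let $\Omega\supset[a,b]$ be the interior of an ellipse, symmetric about $\R$. We take it so close to $[a,b]$ that $\operatorname{Re}\partial_E\Delta>0$, $\operatorname{Re}\varphi>0$ and $\tr(\Gamma\Gamma^t)\ne0$ on $\overline\Omega$, for all $t$. Then $\Delta$ is injective on $\overline\Omega$.

Let $\mathcal H$ be the space of holomorphic functions in the Sobolev space $W^{2,2}(\Omega)$ that are real on $\Omega\cap\R$. It is a real Hilbert space, and a Banach algebra for an equivalent norm. Let $\mathcal Y$ be the space of traceless $2\times2$ matrices over $\mathcal H$, and let $\mathcal X=\mathcal Y\oplus\mathcal H\oplus\R$.

\subsection{The linearized problem}
Write $A_n=A(t+n/3)$, $\Gamma_n=\Gamma(t+n/3)$ and $N=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$. Replacing $v$ by $v+w$ changes $A$ to $A(I+wN)$. Define $L_t:\ell_2(\Z;\mathcal X)\to\ell_2(\Z;\mathcal Y)$ by
\[
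L_t(X,s,w)_n=X_n-A_n^{-1}X_{n+1}A_n-s_n\Gamma_n+w_nN .
\]
Note that $w_n$, unlike $X_n$ and $s_n$, may not depend on $E$.

\begin{Lemma}\label{Lonto}
There is a $c>0$ such that $L_tL_t^*\ge c$ for all $t$.
\end{Lemma}

\begin{proof}
We complexify and use the Floquet decomposition. By compactness, it suffices to show for each $t$ and each $|\mu|=1$ that $L_t$ is onto when it acts on sequences that are multiplied by $\zeta=\mu^{-2}$ under $n\mapsto n+3$.

We first claim that the range of $L_t(X,s,0)$ has codimension $2$. Eliminating $X_1$ and $X_2$, we see that its codimension equals that of the range of
\[
(X,s)\mapsto X-\zeta M^{-1}XM-s\Gamma .
\]
This is multiplication by a $3\times4$ matrix over the principal ideal domain of functions holomorphic near $\overline\Omega$. Since $\Gamma$ commutes with $M$ and does not vanish, the maximal minors generate, locally, the same ideal as the determinant of the map induced by $X\mapsto X-\zeta M^{-1}XM$ on traceless matrices modulo $\Gamma$. That determinant is
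\[
1-\zeta(\Delta^2-2)+\zeta^2=\zeta\,(\mu+\mu^{-1}-\Delta)(\mu+\mu^{-1}+\Delta).
\]
Each of the last two factors has exactly one zero in $\overline\Omega$. These zeros are simple and lie in $[a,b]$; call them $E$ and $E'$. The claim now follows from the Smith normal form.

There are non-zero solutions $\psi$ and $\psi'$ of the periodic equation at the energies $E$ and $E'$ with $\psi_{n+3}=\mu\psi_n$ and $\psi'_{n+3}=-\mu\psi'_n$. Put $\Psi_n=(\psi_n,\psi_{n-1})^t$, so that $\Psi_{n+1}=A_n\Psi_n$, and consider the functional
\[
\Lambda(Z)=\sum_{n=0}^2\det\bigl(\Psi_n,\,Z_n(E)\Psi_n\bigr).
\]
Apply it to $Z=L_t(X,s,w)$. The terms with $X$ telescope to zero. Those with $s$ vanish because $\Psi_n$ is an eigenvector of $\Gamma_n$. What remains is $\sum w_n\psi_n^2$. The functional $\Lambda'$ built from $\psi'$ gives $\sum w_n\psi_n'^2$. So $L_t$ is onto provided that the sequences $\psi^2$ and $\psi'^2$ are linearly independent.

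Suppose they are not. After rescaling, $\psi_n'=\sigma_n\psi_n$ with $\sigma_n=\pm1$. Neither solution has a zero: for $\mu\ne\pm1$ this holds for all Floquet solutions, and for $\mu=\pm1$ one of the two is a multiple of the positive solution at the top of the spectrum. Hence $\sigma_{n+3}=-\sigma_n$, and with $v_n=v(t+n/3)$,
\begin{align*}
\psi_{n+1}+\psi_{n-1}&=(E-v_n)\psi_n,\\
\sigma_n\sigma_{n+1}\psi_{n+1}+\sigma_n\sigma_{n-1}\psi_{n-1}&=(E'-v_n)\psi_n .
\end{align*}
The signs either alternate or come in runs of three. In the first case, $2v_n=E+E'$ for all $n$, but $v_n$ is not constant. In the second case, the middle site of a run gives $E=E'$, and the last site then gives $\psi_{n+1}=0$. Both cases are impossible.
\end{proof}

Now let $Y,S,\theta$ be as in the theorem. From here on, $A$ and $\Gamma$ stand for $A(\theta(y))$ and $\Gamma(\theta(y))$. Define $L:C(Y;\mathcal X)\to C(Y;\mathcal Y)$ by
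\[
L(X,s,w)=X-A^{-1}(X\circ S)A-s\Gamma+wN .
\]

\begin{Lemma}\label{Linv}
For all sufficiently small $\delta$, the operator $L$ has a right inverse $\mathcal R$ whose norm is bounded independently of $\delta,Y,S,\theta$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lonto}, there are $\gamma>0$ and $\varrho<1$ such that $1-\gamma L_tL_t^*$ has norm at most $\varrho$ for all $t$. This operator is block tridiagonal. So each row of its $k$th power has at most $2k+1$ non-zero entries, each of norm at most $\varrho^k$. Fix $k$ with $(2k+1)\varrho^k<1/4$.

Write $L\xi=P(\theta)\xi+Q(\theta)(\xi\circ S)$, where $P(t),Q(t):\mathcal X\to\mathcal Y$ are norm continuous in $t$, and put
\[
L^\dagger Z=P(\theta)^*Z+(Q(\theta)^*Z)\circ S^{-1}.
\]
Then $(1-\gamma LL^\dagger)^kZ=\sum_{|n|\le k}c_n\,(Z\circ S^n)$. The coefficients $c_n(y)$ are obtained from the zeroth row of $(1-\gamma L_tL_t^*)^k$, with $t=\theta(y)$, by replacing the arguments $t+m/3$, $|m|\le k$, by $\theta(S^my)$. By \eqref{slow}, this moves each argument by at most $k\delta$. So for small $\delta$, the operator $(1-\gamma LL^\dagger)^k$ has norm at most $1/2$ on $C(Y;\mathcal Y)$. The Neumann series for $(\gamma LL^\dagger)^{-1}$ then converges with a uniform bound, and we take $\mathcal R=L^\dagger(LL^\dagger)^{-1}$.
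\end{proof}

\subsection{The nonlinear problem}
Put $\Gamma'=A\Gamma A^{-1}=\Gamma(\theta+1/3)$ and $\Gamma''=\Gamma\circ S$. These are uniformly close for small $\delta$. By \eqref{Gamma}, their squares are the same multiple of $I$. The matrix $U=\Gamma'^t/\tr(\Gamma'\Gamma'^t)$ is traceless, so $\Gamma'U+U\Gamma'=I$. Therefore
\[
C=\Gamma''U+U\Gamma'=I+(\Gamma''-\Gamma')U
\]
is close to $I$ and satisfies $C\Gamma'=\Gamma''C$. Let $A_*=(\det C)^{-1/2}CA$. Then
\begin{equation}\label{Astar}
\det A_*=1,\qquad A_*\Gamma A_*^{-1}=\Gamma\circ S ,
\end{equation}
and $A_*-A\to0$ uniformly as $\delta\to0$.

On a small ball of fixed radius in $C(Y;\mathcal X)$, define
\[
\mathcal E(X,s,w)=\log\Bigl(e^{-s\Gamma}A_*^{-1}e^{-X\circ S}A(I+wN)e^X\Bigr).
\]
The product is close to $I$ and has determinant $1$, so $\mathcal E$ takes values in $C(Y;\mathcal Y)$. Its second derivative is uniformly bounded. As $\delta\to0$, we have $\mathcal E(0)\to0$ and $D\mathcal E(0)-L\to0$, uniformly in $Y,S,\theta$.

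By Lemma \ref{Linv}, the map $Z\mapsto Z-\mathcal E(\mathcal RZ)$ is therefore a contraction of a small ball into itself when $\delta$ is small. We obtain a zero $(X,s,w)$ of $\mathcal E$, whose norm tends to zero with $\delta$.

Put $V=v\circ\theta+w$. For small $\delta$, this function is not constant, because its values at $y,Sy,S^2y$ are close to those of a potential $v(t+n/3)$. Its transfer matrix $A_V=A(I+wN)$ satisfies $A_Ve^X=e^{X\circ S}A_*e^{s\Gamma}$. By \eqref{Astar}, the matrix $\widetilde\Gamma=e^X\Gamma e^{-X}$ obeys
\[
A_V\widetilde\Gamma A_V^{-1}=\widetilde\Gamma\circ S .
\]
So the quadratic form $\Psi\mapsto\det(\Psi,\widetilde\Gamma\Psi)$ is conserved along solutions. For $E\in(a,b)$, the matrix $\widetilde\Gamma$ is real and traceless, with determinant $(E-a)(b-E)>0$. The form is then definite, uniformly on the compact space $Y$. Hence all solutions are bounded. \qed

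\section{Proof of Theorem \ref{Tae}}

Let $T$ be an exchange of $d$ intervals that satisfies the Keane condition, and let $f\in C[0,1]$ be such that all $f\circ T^n$, $n\ge0$, are continuous. By Proposition \ref{Pcont}, it suffices to show that for almost every $T$, every such $f$ is constant. Let $\omega$ be the modulus of continuity of $f$.

\begin{Lemma}\label{Lrigid}
Let $J$ be a half open interval whose first return times $h_i$ satisfy $\max h_i\le Q\min h_i$. Then for every $i$,
\[
\sup|f\circ T^{h_i}-f|\le2d(2Q+1)\,\omega(|J|).
\]
\end{Lemma}

\begin{proof}
Let $0\le n\le2\max h_i$. In $n$ steps, the backward orbit of a division point visits $J$ at most $2Q+1$ times. So $J$ splits into at most $d(2Q+1)$ intervals on which $T^n$ is a translation. Since $f\circ T^n$ has no jumps, its oscillation on $J$ is at most $d(2Q+1)\omega(|J|)$.

Any point can be written as $T^ry$ with $y\in J$ and $0\le r<\max h_i$. Choose $y'\in J$ with $T^{h_i}y'\in J$. The oscillation bound applies to both terms in
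\[
f(T^{r+h_i}y)-f(T^ry)=\bigl(f(T^{r+h_i}y)-f(T^{r+h_i}y')\bigr)+\bigl(f(T^rT^{h_i}y')-f(T^ry)\bigr).\qedhere
\]
\end{proof}

We now use Zorich's acceleration of Rauzy induction \cite{Zo}. It gives nested intervals, shrinking to a point, whose vectors of return times satisfy $h^0=(1,\dots,1)^t$ and $h^{k+1}=Z_kh^k$ with non-negative integer matrices $Z_k$. These matrices form a cocycle over an ergodic probability measure equivalent to Lebesgue measure. The function $\log|Z_0|$ is integrable, and almost surely long products are strictly positive and $|h^k|$ grows exponentially. We use maximum norms, and we write $\|\cdot\|$ also for the distance to $\Z^d$.

\begin{Lemma}\label{Ldim}
For almost every $T$, there is a Borel set $\mathcal Z\subset\T$ of Hausdorff dimension zero that carries the spectral measure $\nu_f$, with respect to $g\mapsto g\circ T$, of every $f$ as above.
\end{Lemma}

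\begin{proof}
If $Z_{k-1}\cdots Z_{k-m}$ has all entries in $[1,Q]$, then $\max_i h_i^k\le Q\min_i h_i^k$. By the ergodic theorem, the density of such $k$ is arbitrarily close to $1$ for suitable $m$ and $Q$. Along these $k$, Lemma \ref{Lrigid} gives $\int\|th^k\|^2\,d\nu_f(t)\to0$. By Fatou's lemma, $\nu_f$ is carried by
\[
\mathcal Z=\Bigl\{t:\liminf_{N\to\infty}\frac1N\sum_{k<N}\|th^k\|^2=0\Bigr\}.
\]

We bound the dimension by the Erd\H{o}s--Kahane argument; compare \cite{BS}. Fix $\epsilon>0$. Let $\mathcal Z_N$ be the set of $t\in[0,1)$ for which $\|th^k\|>\epsilon$ for at most $\epsilon N$ indices $k<N$. Every point of $\mathcal Z$ lies in infinitely many $\mathcal Z_N$.

Let $p_k\in\Z^d$ be a nearest point to $th^k$. If $\|th^k\|\le\epsilon$ and $|Z_k|<1/(2\epsilon)$, then $p_{k+1}=Z_kp_k$. Call the other indices bad. For these, $p_{k+1}$ has at most $(3|Z_k|)^d$ possible values once $p_k$ is given.

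Let $o_\epsilon$ denote quantities that tend to zero with $\epsilon$, and let $N$ be large. As $t$ ranges over $\mathcal Z_N$, there are at most $e^{o_\epsilon N}$ possible sets of bad indices. By the ergodic theorem and the integrability of $\log|Z_0|$, the sum of $\log(3|Z_k|)$ over any of these sets is at most $o_\epsilon N$. So $p_N$ takes at most $e^{o_\epsilon N}$ values. Each value confines $t$ to an interval of length $1/|h^N|\le e^{-cN}$, where $c>0$ does not depend on $\epsilon$. Hence $\dim\mathcal Z\le o_\epsilon/c$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tae}]
Suppose first that the Rauzy class of the permutation contains no rotation. Then \cite[Theorem 1.1]{AFS} gives a $\gamma>0$ such that for almost every $T$ and every Lipschitz function $g$,
\[
\nu_g([t-r,t+r])\le Cr^{2\gamma},
\]
with $C$ locally uniform in $t\in(0,1)$. So $\nu_g(\mathcal Z\setminus\{0\})=0$. Lipschitz functions are dense in $L_2$, so the spectral projection of $\mathcal Z\setminus\{0\}$ vanishes. By Lemma \ref{Ldim}, $\nu_f$ is concentrated at $0$. Thus $f\circ T=f$, and $f$ is constant by minimality.

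In the remaining case, the intersection matrix of the permutation has rank $2$. This is the antisymmetric matrix $\Theta$ for which, when $i<j$, the entry $\Theta_{ij}$ is $1$ if the order of $i$ and $j$ is reversed and $0$ otherwise.

Suppose that $(1,\dots,1)^t$ lies in the range of $\Theta$. By irreducibility, the first column takes both values $0$ and $-1$, so these two vectors span the range. Every column is then constant on $P=\{i:\Theta_{i1}=0\}$ and on its complement $P^c$. Comparing with the diagonal and the first row, we find that $\Theta$ vanishes on $P\times P$ and $P^c\times P^c$ and equals $1$ on $P\times P^c$. So the permutation is a rotation, which we excluded.

Hence $(1,\dots,1)^t$ is not orthogonal to $\ker\Theta$. By Veech's description of this kernel \cite{Ve}, the permutation is of type W, and \cite[Theorem 5.4]{CDK} applies.
\end{proof}

\begin{thebibliography}{99}
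\bibitem{AK} D.\ V.\ Anosov and A.\ B.\ Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \textit{Trans.\ Moscow Math.\ Soc.} \textbf{23} (1970), 1--35.
\bibitem{Arn} P.\ Arnoux, Un exemple de semi-conjugaison entre un \'echange d'intervalles et une translation sur le tore, \textit{Bull.\ Soc.\ Math.\ France} \textbf{116} (1988), 489--500.
\bibitem{AR} P.\ Arnoux and G.\ Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, \textit{Bull.\ Soc.\ Math.\ France} \textbf{119} (1991), 199--215.
\bibitem{Av} A.\ Avila, On the Kotani--Last and Schr\"odinger conjectures, \textit{J.\ Amer.\ Math.\ Soc.} \textbf{28} (2015), 579--616.
\bibitem{AF} A.\ Avila and G.\ Forni, Weak mixing for interval exchange transformations and translation flows, \textit{Ann.\ of Math.} \textbf{165} (2007), 637--664.
\bibitem{AFS} A.\ Avila, G.\ Forni, and P.\ Safaee, Quantitative weak mixing for interval exchange transformations, \textit{Geom.\ Funct.\ Anal.} \textbf{33} (2023), 1--56; arXiv:2105.10547.
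\bibitem{BS} A.\ I.\ Bufetov and B.\ Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, \textit{Adv.\ Math.} \textbf{260} (2014), 84--129.
\bibitem{CDK} J.\ Chaika, D.\ Damanik, and H.\ Kr\"uger, Schr\"odinger operators defined by interval exchange transformations, \textit{J.\ Mod.\ Dyn.} \textbf{3} (2009), 253--270; arXiv:0809.3230.
\bibitem{DK} D.\ Damanik and R.\ Killip, Ergodic potentials with a discontinuous sampling function are non-deterministic, \textit{Math.\ Res.\ Lett.} \textbf{12} (2005), 187--192.
\bibitem{HP} P.\ Hubert and O.\ Paris-Romaskevich, Triangle tiling billiards and the exceptional family of their escaping trajectories: circumcenters and Rauzy gasket, \textit{Exp.\ Math.} \textbf{31} (2022).
\bibitem{Ko} S.\ Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in \textit{Stochastic Analysis}, North-Holland, 1984, 225--247.
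\bibitem{No} A.\ Nogueira, Almost all interval exchange transformations with flips are nonergodic, \textit{Ergodic Theory Dynam.\ Systems} \textbf{9} (1989), 515--525.
\bibitem{Ra} G.\ Rauzy, Nombres alg\'ebriques et substitutions, \textit{Bull.\ Soc.\ Math.\ France} \textbf{110} (1982), 147--178.
\bibitem{Re} C.\ Remling, The absolutely continuous spectrum of Jacobi matrices, \textit{Ann.\ of Math.} \textbf{174} (2011), 125--171.
\bibitem{Te} G.\ Teschl, \textit{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer.\ Math.\ Soc., 2000.
\bibitem{Ve} W.\ A.\ Veech, The metric theory of interval exchange transformations I. Generic spectral properties, \textit{Amer.\ J.\ Math.} \textbf{106} (1984), 1331--1359.
\bibitem{VY} A.\ Volberg and P.\ Yuditskii, Kotani--Last problem and Hardy spaces on surfaces of Widom type, \textit{Invent.\ Math.} \textbf{197} (2014), 683--740.
\bibitem{Zo} A.\ Zorich, Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents, \textit{Ann.\ Inst.\ Fourier} \textbf{46} (1996), 325--370.
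\end{thebibliography}

\end{document}
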